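\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\proj}{proj}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Qa}{\mathcal{Q}}
\newcommand{\adj}[1]{\overset{#1}{\sim}}

\title{A short proof of the simplicity of universal groups\\ for right-angled buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2016, T.~De~Medts, A.~Silva and K.~Struyve proved that the universal group of a thick irreducible right-angled building of rank at least~$2$ is simple, provided that its local groups are transitive and generated by point stabilizers. We give a short proof of this theorem that uses only textbook facts about buildings. Panels may have any cardinality.

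The main observation is that an automorphism fixing a chamber can be carried out one color at a time. This writes it as a product of $2r$ elements, each supported on a wing, where $r$ is the rank.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The \emph{universal groups} of Marc Burger and Shahar Mozes \cite{BM00} date from 2000. They consist of the automorphisms of a colored regular tree whose action around each vertex lies in a given permutation group. Following a suggestion of Pierre-Emmanuel Caprace, the construction was carried over to \emph{right-angled buildings} by Tom De Medts, Ana Silva and Koen Struyve \cite{DMSS18}. Their group $U$ depends on a permutation group $G^s$ for each type $s$ of panel. Their main theorem states that $U$ is simple if the building is thick and irreducible of rank at least $2$, and each $G^s$ is transitive and generated by its point stabilizers. The case of the full group of type-preserving automorphisms is an earlier theorem of Caprace \cite{Cap14}, and the model for both results is the simplicity theorem of Jacques Tits for trees \cite{Tit70}.

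In this paper we give a short proof of the theorem of De Medts, Silva and Struyve in its full generality; see Theorem~\ref{simplicity}.

\medskip

The problem has two halves. One must show that a non-trivial normal subgroup of $U$ contains every element supported on a \emph{wing}, the analogue of a half-tree, and that these elements generate $U$. The first half is an instance of a general phenomenon. There are criteria of this kind by Fr\'ed\'eric Haglund and Fr\'ed\'eric Paulin \cite{HP98}, by Nir Lazarovich \cite{Laz14} for cube complexes, and by Alejandra Garrido and Colin Reid \cite{GR24} for groups with compressible subgroups. They concern the subgroup generated by such elements, and so leave the second half to be done. The authors of \cite{DMSS18} expected this to take about as much work as their own proof \cite[Remark~3.26]{DMSS18}.

That proof is an induction on the rank, starting from Tits' theorem. It needs the extension of elements from the universal group of a residue to $U$, which is obtained from a coordinate model of the building and a dense subgroup of a chamber stabilizer. It also uses the actions of $U$ on a family of auxiliary trees. Jens Bossaert and Tom De Medts \cite{BDM21} later built on \cite{DMSS18} to decide simplicity for intransitive local groups as well, with the help of a further construction called implosion.

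\medskip

We replace the induction by a factorization, which to our knowledge is new. The conditions that make a coloring $(h_s)_{s\in S}$ legal do not relate different values of $s$. So if $g\in U$ fixes a chamber, we can pass from $(h_s)$ to $(h_s\circ g)$ one coordinate at a time, through legal colorings. Each step is realized by an element of $U$ that preserves all colors but one. Such an element fixes a residue of corank one, and is therefore a product of two elements supported on wings. This settles the second half. For the first half, one explicit commutator takes the place of the actions on trees. We need no topology, no extension theorem and no earlier simplicity theorem.

The remaining ingredients are known, and we prove them in the form we need. Wings and their basic properties come from Anne Thomas and Kevin Wortman \cite{TW11} and from \cite[Sections 2 and 3]{Cap14}. The uniqueness of legal colorings and its first consequence are \cite[Proposition~2.44 and Lemma~3.5]{DMSS18}; our proof of uniqueness labels galleries by colors, as is done in \cite[Section~2.5]{DMSS18}. Lemma~\ref{glue} is a form of the independence property of \cite[Section~5]{Cap14} and \cite[Proposition~3.16]{DMSS18}. Proposition~\ref{normal} corresponds to \cite[Proposition~3.21]{DMSS18}, and the infinite product in its proof is Tits' device \cite[Section~4]{Tit70}.

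\subsubsection*{Organization of the paper}
\addcontentsline{toc}{subsection}{Organization of the paper}

Section~\ref{se:prelim} lists the three standard facts that we take for granted. Section~\ref{se:rab} deals with wings and colorings. In Section~\ref{se:univ} we factorize the chamber stabilizers (Proposition~\ref{factor}), show that normal subgroups contain the factors (Proposition~\ref{normal}), and deduce the theorem.

\section{Preliminaries}\label{se:prelim}

Let $(W,S)$ be a Coxeter system of finite rank $|S|$ that is \emph{right-angled}, i.e., the order $m_{st}$ of $st$ is $2$ or $\infty$ for all $s\neq t$ in $S$. Its \emph{diagram} is the graph on $S$ whose edges are the pairs with $m_{st}=\infty$, and $(W,S)$ is \emph{irreducible} if the diagram is connected. We write $s^\perp=\{t\in S\mid m_{st}=2\}$. A \emph{commutation} replaces a subword $st$ of a word by $ts$, where $m_{st}=2$.

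Let $\Delta$ be a building of type $(W,S)$ with Weyl distance $\delta$. We regard $\Delta$ as a connected graph on the set of chambers, with an edge $x\adj{s}y$ labeled $s$ whenever $\delta(x,y)=s$. Paths are called \emph{galleries}, and the word read along a gallery is its \emph{type}. For $J\subseteq S$, a \emph{$J$-residue} is a connected component of the subgraph formed by all chambers and the edges with label in $J$. An \emph{$s$-panel} is an $\{s\}$-residue. Panels are complete graphs with at least two chambers, and $\Delta$ is \emph{thick} if they all have at least three. The group of label-preserving automorphisms is $\Aut(\Delta)$.

The following facts can be found in \cite[Chapters 2 and 3]{Ron89} or \cite[Chapters 2 and 5]{AB08}.
\begin{enumerate}[(F1)]
\item Two reduced words for the same element of $W$ differ by a sequence of commutations.
\item A gallery is minimal if and only if its type is reduced. Taking types is a bijection from the minimal galleries from $x$ to $y$ onto the reduced words for $\delta(x,y)$. If $x$ and $y$ lie in a common $J$-residue, these words only have letters in $J$.
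\item (Gate property.) Given a chamber $x$ and a panel $\Pa$, there is a unique chamber $\proj_\Pa(x)$ of $\Pa$ nearest to $x$. All other chambers of $\Pa$ are exactly one step further from $x$.
\end{enumerate}
By (F1) and (F2), two minimal galleries with the same ends differ by a sequence of \emph{flips}. A flip replaces a subgallery $x\adj{s}y\adj{t}z$ with $m_{st}=2$ by a subgallery $x\adj{t}y'\adj{s}z$.

\section{Right-angled buildings}\label{se:rab}

This section contains all the geometry that we need. The universal group does not appear yet.

\subsection{Tree-walls and wings}

\begin{defn}
An \emph{$s$-tree-wall} is a residue of type $\{s\}\cup s^\perp$. If $c$ is a chamber with $s$-panel $\Pa$, then the \emph{$s$-wing} of $c$ is
\[ X_s(c)=\{x\in\Delta\mid \proj_\Pa(x)=c\}. \]
\end{defn}

Clearly $gX_s(c)=X_s(gc)$ for $g\in\Aut(\Delta)$. By (F3), a chamber $x$ lies outside $X_s(c)$ if and only if some minimal gallery from $c$ to $x$ starts with an $s$-edge. Commutations never move $s$ past $t$ when $m_{st}=\infty$, so (F1) gives
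\begin{equation}\label{nest}
\Delta\setminus X_s(c)\subseteq X_t(c)\qquad\text{whenever } m_{st}=\infty .
\end{equation}

\begin{lem}\label{cross}
Let $\Pa$ be an $s$-panel in the $s$-tree-wall $\T$, and let $x\adj{t}y$. Then $\proj_\Pa(x)\neq\proj_\Pa(y)$ if and only if $t=s$ and $x,y\in\T$.
\end{lem}

\begin{proof}
Put $c=\proj_\Pa(x)$ and $d=\proj_\Pa(y)$, and let $w$ and $w'$ be reduced words for $\delta(c,x)$ and $\delta(d,y)$. By (F3), the words $sw$ and $sw'$ are reduced.

Suppose that $t=s$ and $x\in\T$. Then $s$ commutes with every letter of $w$, so $ws$ is reduced, and both $ws$ and $sw$ represent $\delta(c,y)$. Hence $y\notin X_s(c)$.

Conversely, suppose that $c\neq d$. There are galleries from $d$ to $x$ of types $sw$ and $w't$, and from $c$ to $y$ of types $sw'$ and $wt$. In each pair the first is minimal. So $w$ and $w'$ have the same length, and all four galleries are minimal. By (F1), commutations transform $sw$ into $w't$, and $sw'$ into $wt$. Counting the letters $s$ in these four words shows that $t=s$. Now suppose that a letter $r$ with $m_{rs}=\infty$ occurs in $w$, and hence in $w'$. Let $i$ and $i'$ be the numbers of letters $s$ before the first $r$ in $w$ and in $w'$. This count is invariant under commutations, so $i+1=i'$ and $i'+1=i$, which is absurd. Hence $x\in\T$, and so $y\in\T$.
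\end{proof}

\begin{coro}\label{components}
The wings $X_s(c)$ with $c\in\Pa$ are the connected components of the graph obtained from $\Delta$ by deleting the $s$-edges of $\T$.
\end{coro}

\begin{proof}
By Lemma~\ref{cross}, the deleted edges are exactly those joining two different wings. Moreover, each $X_s(c)$ is connected: if $c$ is the chamber of $\Pa$ nearest to $x$, then it is also the one nearest to any chamber on a minimal gallery from $c$ to~$x$.
\end{proof}

In particular, these wings do not depend on the choice of $\Pa$ in $\T$, and we call them the \emph{wings of $\T$}. Each $s$-panel of $\T$ has exactly one chamber in each wing of $\T$. Every other panel lies in a single wing of $\T$, and so does every connected set of chambers disjoint from $\T$.

\begin{lem}\label{displace}
If $\Delta$ is thick and $1\neq n\in\Aut(\Delta)$, then there is a wing $X$ with $nX\cap X=\emptyset$.
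\end{lem}

\begin{proof}
Choose $c$ with $nc\neq c$, and let $s$ label the first edge of a minimal gallery from $c$ to $nc$, so that $nc\notin X_s(c)$. Let $\T$ be the $s$-tree-wall of $c$. If $n\T=\T$, then $n$ permutes the wings of $\T$, and we can take $X=X_s(c)$.

Otherwise $n\T$ and $n^{-1}\T$ are disjoint from $\T$, so each lies in a single wing of $\T$. By thickness, some wing $X$ of $\T$ meets neither of them. The set $X\cup\T$ is connected and disjoint from $n\T$, so it lies in a single wing of $n\T$. This wing is not $nX$, because $\T\cap nX=n(n^{-1}\T\cap X)=\emptyset$. Hence $X\cap nX=\emptyset$.
\end{proof}

\subsection{Legal colorings}

From now on, $\Delta$ has \emph{prescribed thickness} $(q_s)_{s\in S}$, i.e., all $s$-panels have the same finite or infinite cardinality $q_s$. We fix sets $Y_s$ of cardinality $q_s$.

\begin{defn}
A \emph{legal coloring} is a family $h=(h_s)_{s\in S}$ of maps $h_s\colon\Delta\to Y_s$ such that $h_s$ is bijective on each $s$-panel and constant on each $t$-panel with $t\neq s$.
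\end{defn}

\begin{lem}\label{rigid}
Let $h$ be a legal coloring and $J\subseteq S$. Let $f\colon\Delta\to\Delta$ map each panel into a panel of the same type. If $f$ fixes a chamber $c$ and $h_s\circ f=h_s$ for all $s\in J$, then $f$ fixes the $J$-residue of $c$ pointwise.
\end{lem}

\begin{proof}
If $f$ fixes $x$ and $s\in J$, then $f$ maps the $s$-panel of $x$ into itself and preserves $h_s$, so it fixes that panel pointwise.
\end{proof}

\begin{prop}\label{recolor}
Let $h$ and $k$ be legal colorings, and let $c,c'$ be chambers with $k(c)=h(c')$. Then there is $g\in\Aut(\Delta)$ with $gc=c'$ and $h\circ g=k$.
\end{prop}

\begin{proof}
For a chamber $x$ and $\alpha\in Y_s$, let $x\cdot(s,\alpha)$ be the chamber in the $s$-panel of $x$ on which $h_s$ takes the value $\alpha$. If $m_{st}=2$, then
\begin{equation}\label{square}
x\cdot(s,\alpha)\cdot(t,\beta)=x\cdot(t,\beta)\cdot(s,\alpha).
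\end{equation}
Indeed, both sides lie in one $\{s,t\}$-residue and have the same colors, whereas distinct chambers of such a residue are joined by a gallery of type $s$, $t$ or $st$ and so have different colors.

Given a minimal gallery $c=x_0\adj{s_1}x_1\adj{s_2}\cdots\adj{s_m}x_m=x$, define
\[ g(x)=c'\cdot\bigl(s_1,k_{s_1}(x_1)\bigr)\cdots\bigl(s_m,k_{s_m}(x_m)\bigr). \]
Since $k$ is legal, a flip merely interchanges two consecutive factors with commuting types. So $g$ is well defined by \eqref{square}, and $h(g(x))=k(x)$ by induction on $m$. If $\Pa$ is an $s$-panel and $p=\proj_\Pa(c)$, then (F3) gives $g(x)=g(p)\cdot(s,k_s(x))$ for all other $x\in\Pa$. Hence $g$ maps $s$-panels into $s$-panels.

Exchanging the roles of $(k,c)$ and $(h,c')$ gives a second such map $g'$. By Lemma~\ref{rigid} with $J=S$, both $g'g$ and $gg'$ are the identity.
\end{proof}

\section{The universal group}\label{se:univ}

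We now fix a legal coloring $h$ and, for each $s\in S$, a transitive permutation group $G^s\leq\Sym(Y_s)$.

\subsection{Definition and first properties}

\begin{defn}
The \emph{local action} of $g\in\Aut(\Delta)$ at an $s$-panel $\Pa$ is
\[ \sigma(g,\Pa)=(h_s\circ g)|_\Pa\circ(h_s|_\Pa)^{-1}\in\Sym(Y_s). \]
The \emph{universal group} $U$ consists of all $g\in\Aut(\Delta)$ such that $\sigma(g,\Pa)\in G^s$ for every $s\in S$ and every $s$-panel $\Pa$.
\end{defn}

This is a group because $\sigma(gg',\Pa)=\sigma(g,g'\Pa)\,\sigma(g',\Pa)$. Notice that the local actions of $g$ at $s$-panels depend only on the map $h_s\circ g$.

\begin{lem}\label{local}
For each $s$-panel $\Pa$ and each $a\in G^s$, some $u\in U$ stabilizes $\Pa$ and has $\sigma(u,\Pa)=a$. In particular, $U$ is chamber-transitive.
\end{lem}

\begin{proof}
Obtain $k$ from $h$ by replacing $h_s$ with $a\circ h_s$. Take $c,c'\in\Pa$ with $h_s(c')=a(h_s(c))$; then $k(c)=h(c')$. Proposition~\ref{recolor} gives an automorphism $u$ with $uc=c'$ and $h\circ u=k$. Its local action is $a$ at all $s$-panels and trivial at all other panels. The last claim follows since the groups $G^s$ are transitive and $\Delta$ is connected.
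\end{proof}

\subsection{Subgroups supported on a wing}

For $s\in S$ and a chamber $c$, let
\[ V_s(c)=\{g\in U\mid gx=x\text{ for all }x\notin X_s(c)\}. \]
Then $gV_s(c)g^{-1}=V_s(gc)$ for $g\in U$. The group $V_s(c)$ fixes the $s$-tree-wall of $c$ pointwise, because only one chamber of each $s$-panel of that tree-wall lies in~$X_s(c)$.

\begin{lem}\label{glue}
Let $(X_i)$ be a family of pairwise disjoint wings, where $X_i$ is a wing of the tree-wall $\T_i$. For each $i$, let $g_i\in U$ fix $\T_i$ pointwise. Then the map $g$ that equals $g_i$ on each $X_i$, and is the identity elsewhere, belongs to $U$.
\end{lem}

\begin{proof}
Each $g_i$ stabilizes $X_i$, so $g$ is a bijection. It suffices to show that on each panel $\Qa$ it agrees with some element of $U$. This is clear if $\Qa$ lies in some $X_i$. Otherwise $\Qa\subseteq\T_i$ whenever $\Qa$ meets $X_i$, and so $g$ is the identity on $\Qa$.
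\end{proof}

The next proposition is the key step.

\begin{prop}\label{factor}
Assume that the diagram has no isolated vertex. Then every $g\in U$ fixing a chamber $c$ is a product of $2|S|$ elements of $\bigcup_{s\in S}V_s(c)$.
\end{prop}

\begin{proof}
Write $S=\{s_1,\dots,s_r\}$. For $0\leq i\leq r$, the family
\[ k^i=\bigl(h_{s_1}\circ g,\ \dots,\ h_{s_i}\circ g,\ h_{s_{i+1}},\ \dots,\ h_{s_r}\bigr) \]
is a legal coloring with $k^i(c)=h(c)$. By Proposition~\ref{recolor}, there are automorphisms $g_i$ fixing $c$ with $h\circ g_i=k^i$, and we may take $g_0=1$ and $g_r=g$. Each local action of $g_i$ is a local action of $g$ or is trivial, so $g_i\in U$. We have
\[ g=f_r\cdots f_1,\qquad\text{where } f_i=g_ig_{i-1}^{-1}\in U . \]

Consider one factor $f=f_i$, put $s=s_i$, and choose $t$ with $m_{st}=\infty$. The element $f$ fixes $c$ and preserves every coordinate of $h$ other than $h_s$. By Lemma~\ref{rigid}, it fixes the $(S\setminus\{s\})$-residue of $c$ pointwise. This residue contains the $t$-tree-wall of $c$. By Lemma~\ref{glue}, there is therefore $v\in V_t(c)$ that agrees with $f$ on $X_t(c)$. Then $v^{-1}f$ fixes $X_t(c)$ pointwise, so it lies in $V_s(c)$ by \eqref{nest}. Thus $f\in V_t(c)V_s(c)$.
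\end{proof}

\subsection{Normal subgroups}

It remains to see that the factors just obtained lie in every non-trivial normal subgroup.

\begin{prop}\label{normal}
Assume that $\Delta$ is thick and irreducible of rank at least~$2$. Then every non-trivial normal subgroup $N$ of $U$ contains all the groups $V_s(c)$.
\end{prop}

\begin{proof}
We first find an element of $N$ whose powers move a wing to disjoint places. Let $1\neq n\in N$. By Lemma~\ref{displace}, some wing $X_t(c)$ is disjoint from its image under $n$. Choose $s$ with $m_{st}=\infty$, and put $A=\Delta\setminus X_s(c)$. By \eqref{nest}, we have $nA\cap A=\emptyset$, that is,
\[ n^{\pm1}A\subseteq X_s(c). \]
Let $c,d,e$ be distinct chambers in the $s$-panel of $c$, and choose $u\in U$ with $uc=d$. Then $u^{-1}c$ is a chamber of this panel other than $c$, so $u^{-1}X_s(c)\subseteq A$. The commutator $g=unu^{-1}n^{-1}\in N$ therefore satisfies
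\[ gA\subseteq unu^{-1}X_s(c)\subseteq unA\subseteq uX_s(c)=X_s(d)\subseteq A . \]
The wing $X=X_s(e)$ lies in $A$, so for all $i\geq1$ the wing $g^iX$ lies in $X_s(d)$ and misses $X$. Hence the wings $g^iX$ with $i\geq0$ are pairwise disjoint.

Now let $v\in V_s(e)$. By Lemma~\ref{glue}, there is $z\in U$ that equals $g^ivg^{-i}$ on $g^iX$ for all $i\geq0$ and is the identity elsewhere. The conjugate $gzg^{-1}$ has the same description with $i\geq1$. Hence $v=zgz^{-1}g^{-1}\in N$, which proves that $V_s(e)\leq N$.

Finally, suppose that $N$ contains $V_r(x)$ for some $r\in S$ and some chamber $x$. If $m_{rr'}=\infty$ and $y\adj{r'}x$, then $X_{r'}(y)\subseteq\Delta\setminus X_{r'}(x)\subseteq X_r(x)$ by \eqref{nest}, so $N$ contains $V_{r'}(y)$. As the diagram is connected, $N$ contains one such group for every element of $S$. As $U$ is chamber-transitive, it contains them all.
\end{proof}

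\subsection{Simplicity}

We can now prove the theorem of De Medts, Silva and Struyve \cite[Theorem~3.25]{DMSS18}.

\begin{thm}\label{simplicity}
Let $\Delta$ be a thick right-angled building with prescribed thickness $(q_s)_{s\in S}$, whose type $(W,S)$ is irreducible of rank at least $2$. Let $h$ be a legal coloring of $\Delta$. If each $G^s\leq\Sym(Y_s)$ is transitive and generated by its point stabilizers, then the universal group $U$ is simple.
\end{thm}

\begin{proof}
The group $U$ is non-trivial by Lemma~\ref{local}. Let $N$ be a non-trivial normal subgroup. By Propositions~\ref{factor} and~\ref{normal}, $N$ contains the stabilizer in $U$ of every chamber.

Let $\Pa$ be an $s$-panel. If $a\in G^s$ fixes a point, then the element $u$ of Lemma~\ref{local} fixes a chamber of $\Pa$, and so lies in $N$. Since such elements $a$ generate the transitive group $G^s$, the stabilizer of $\Pa$ in $N$ is transitive on $\Pa$. This holds for all panels, so $N$ is chamber-transitive. Since it also contains a chamber stabilizer, $N=U$.
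\end{proof}

\begin{rem}
The rank is assumed finite throughout, as it is in the induction of \cite{DMSS18}, and the theorem fails without this assumption. Suppose that the diagram is an infinite path and that every $G^s$ is $\Sym(3)$. The local actions of an automorphism at two $s$-panels of the same $s$-tree-wall are equal, as one checks in an $\{s,t\}$-residue with $m_{st}=2$. Moreover, any two chambers lie in the same $s$-tree-wall for all but finitely many $s$. So the local actions at the panels through a chamber $c$ define a homomorphism $U\to\prod_s G^s/\bigoplus_s G^s$. Proposition~\ref{recolor} holds in any rank, and applying it to the colorings $(a_s\circ h_s)_{s\in S}$, with $a_s\in G^s$ fixing $h_s(c)$, shows that both the image and the kernel are non-trivial.
\end{rem}

\end{document}
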